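\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
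\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HS}{\mathcal{HS}^{\operatorname{good}}}
\newcommand{\GoodHilb}{\mathcal{H}\!\mathit{ilb}^{\operatorname{good}}}
\newcommand{\QF}{\mathbf{QF}^{\operatorname{good}}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Dqc}{\mathrm{D}_{\mathrm{qc}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
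\DeclareMathOperator{\Mor}{Mor}

\title{Good Hilbert stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that quasi-finite morphisms from stacks with proper good moduli spaces to a fixed algebraic stack form an algebraic stack. The target is required to have quasi-affine diagonal, but it need not be separated, admit a good moduli space, or have the resolution property. The key result is an algebraization theorem for formal Artin stacks. It also shows that a proper good moduli space of one fiber of a family of stacks extends to an \'etale neighborhood of that fiber.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns a Hilbert moduli problem that can be posed for any algebraic stack $\X$ over a scheme $S$. The \emph{good Hilbert stack} $\HS_\X$ assigns to an $S$-scheme $T$ the groupoid of morphisms $g\colon\Z\to\X_T$ that fit into a diagram
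\[\xymatrix{\Z\ar[r]^-g\ar[d]_\pi&\X_T\ar[d]\\Y\ar[r]&T}\]
in which
\begin{itemize}
\item $g$ is quasi-finite and representable,
\item $\Z$ is flat and of finite presentation over $T$, and
\item $\pi$ is a good moduli space, with $Y$ proper over $T$.
\end{itemize}
Our main theorem says that this moduli problem has a solution.

\begin{thmx}\label{thm:main}
Let $S$ be a scheme with finitely many residue characteristics, for example a scheme over a field or over $\mathbb Z_{(p)}$. Let $\X$ be an algebraic stack, locally of finite presentation and with quasi-affine diagonal over $S$. Then $\HS_\X$ is an algebraic stack, locally of finite presentation and with quasi-affine diagonal over $S$.
\end{thmx}

The theorem applies to the quotient stack of any variety by any affine algebraic group, and to the stacks of coherent sheaves and of principal bundles on a projective variety. Such stacks are almost never separated, and they rarely have good moduli spaces. Every open substack with a proper good moduli space is a point of $\HS_\X$, and so is each of its closed substacks. Thus $\HS_\X$ contains the Hilbert spaces of all such semistable loci at once. The assumption on $S$ cannot be removed (Example~\ref{ex:Z}).

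\medskip
\noindent\textbf{Background.}
The proper closed substacks of a separated stack are parametrized by an algebraic space \cite{Art69a,Ols05}. Without separatedness this is false, because formal families of closed subschemes need not be effective \cite{LS08}. There have been two ways around this obstacle.

The first is to weaken the embedding. Hall and Rydh \cite{HR14} proved that quasi-finite morphisms $\Z\to\X$ from \emph{proper} stacks form an algebraic stack. As they point out, such morphisms only meet the open locus where $\X$ has finite stabilizers.

The second is to weaken the properness. The multigraded Hilbert scheme \cite{HS04} and the invariant Hilbert scheme \cite{AB05} parametrize non-proper substacks of a quotient $[\spec(R)/G]$. S\ae d\'en St\aa hl \cite{SS16} placed them in a common framework, the good Hilbert functor $\GoodHilb_\X$ of closed substacks with proper good moduli spaces. Building on \cite{GZB15}, he proved that it is an algebraic space when $\X$ has the resolution property and a separated good moduli space. Much more general existence and representability theorems followed \cite{AHR20,AHR,HLP23}. In these, the stack that carries the sheaves or substacks still has a good moduli space, or is at least formally proper, and formal families are algebraized as coherent sheaves on it.

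Theorem~\ref{thm:main} joins the two approaches. It allows stabilizers of positive dimension, and it requires no form of properness or separatedness of $\X$. When $\X$ has a separated good moduli space, $\GoodHilb_\X$ is an open substack of $\HS_\X$ (Proposition~\ref{prop:hilb}). When $\X$ has quasi-finite and separated diagonal, we recover the part of the stack of Hall and Rydh where $\Z$ is tame. This is their whole stack in characteristic zero, and also when $\X$ is an algebraic space.

\medskip
\noindent\textbf{This paper.}
The difficulty in Theorem~\ref{thm:main} is the effectivity of formal families. Formal GAGA for coherent sheaves is not available on $\X$. The d\'evissage of \cite{HR14} is not available either, as it depends on finite stabilizers and on Stein factorization. We prove the following substitute.

\begin{thmx}\label{thm:gaga}
Let $(A,\m)$ be a complete noetherian local ring, and let $\X$ be an algebraic stack, locally of finite type over $A$, with quasi-affine diagonal. Write $\QF(\X)$ for the groupoid of quasi-finite representable morphisms $\Z\to\X$ such that $\Z$ is of finite type over $A$ and has a good moduli space that is proper over $A$. Then
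\[\QF(\X)\to\varprojlim\nolimits_n\QF(\X\otimes_AA/\m^{n+1})\]
is an equivalence.
\end{thmx}

No flatness or projectivity is assumed here. Given a formal family $(\Z_n)$ with good moduli spaces $(Y_n)$, the proof has three steps. First, we show that suitable local coordinates on $Y_0$ satisfy polynomial equations whose coefficients are rational functions on $\X$. These coefficients give a Chow lemma for $(Y_n)$. Second, we algebraize $(Y_n)$ by means of Artin's contraction theorem. Third, we encode the stacks $\Z_n$ by a system of coherent sheaves on $(Y_n)$, to which Grothendieck's existence theorem applies.

Theorem~\ref{thm:gaga} has content even when the morphisms $\Z_n\to\X\otimes_AA/\m^{n+1}$ are open immersions. In that case it says that proper good moduli spaces deform.

\begin{thmx}\label{thm:nbhd}
Let $S$ be an excellent scheme with finitely many residue characteristics, and let $\X$ be an algebraic stack, locally of finite type and with quasi-affine diagonal over $S$. Let $s\in S$, and let $\sU\subseteq\X_s$ be an open substack with a good moduli space that is proper over $\kappa(s)$. Then there are an \'etale neighborhood $(S',s')\to(S,s)$ with $\kappa(s')=\kappa(s)$, and an \'etale, separated and representable morphism $\Z\to\X_{S'}$, such that $\Z_{s'}$ maps isomorphically onto $\sU$ and $\Z$ has a good moduli space that is proper over $S'$.
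\end{thmx}

When the good moduli space of $\sU$ is finite, Theorem~\ref{thm:nbhd} is an instance of the \'etale slice theorems of \cite{AHR20,AHR,AHHLR24}. We use those theorems as the local input to our proofs.

Some parts of the argument have earlier models. Algebraizing a space by contracting a projective modification is Artin's method for Moishezon spaces \cite{Art70}. McQuillan \cite{McQ} has proved algebraization theorems for formal algebraic spaces under positivity hypotheses on a line sheaf, as well as a version of our Lemma~\ref{lem:squarezero}. A complex-analytic relative of Theorem~\ref{thm:nbhd} is Greb's theorem that compact semistable quotients of normal algebraic $G$-varieties are good quotients \cite{Gre15}.

\section*{Conventions and notation}
Algebraic stacks are as in \cite{Stacks}, and are assumed to be quasi-separated. Representable means representable by algebraic spaces, and quasi-finite morphisms are of finite type.

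Throughout, $A$ is a complete noetherian local ring with maximal ideal $\m$ and residue field $k$, and $\bar k$ is an algebraic closure of $k$. We put $A_n=A/\m^{n+1}$, and $\X_n=\X\otimes_AA_n$ for a stack $\X$ over $A$. A \emph{compatible system} $(\Z_n)$ consists of noetherian stacks $\Z_n$ over $A_n$ with identifications $\Z_n=\Z_{n+1}\otimes_AA_n$.

Following \cite{AHR}, a stack is \emph{fundamental} if it has the form $[U/\GL_n]$ with $U$ affine. It is \emph{linearly fundamental} if it is moreover cohomologically affine, that is, if the global section functor is exact on quasi-coherent sheaves.

\section{Good moduli spaces}\label{sec:gms}
Recall from \cite{Alp13} that a quasi-compact morphism $\pi\colon\Z\to Y$ to an algebraic space is a good moduli space if $\pi_\ast\O_\Z=\O_Y$ and $\pi_\ast$ is exact on quasi-coherent sheaves. We will use the following known results.

\begin{enumerate}
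\item[(G1)] Being a good moduli space is preserved by base change on $Y$, and can be checked after an fpqc base change. The morphism $\pi$ is surjective, universally closed, and universal for morphisms to algebraic spaces. The image of a closed substack is its good moduli space. If $\Z$ is noetherian, then $\pi_\ast$ preserves coherence. See \cite[4.7, 4.14, 4.16, 6.6]{Alp13}, and \cite{AHR} for universality in the non-noetherian case.

\item[(G2)] Suppose that $\Z$ is of finite presentation over a ring $R$, has affine stabilizers and separated diagonal, and has a good moduli space $\pi\colon\Z\to Y$. Then $\pi$ has affine diagonal, $Y$ is of finite presentation over $R$, and $\Z$ is linearly fundamental \'etale locally on $Y$. Moreover, $\Dqc(\Z)$ is compactly generated \cite[Theorem~6.1, Proposition~6.14]{AHR}. The conditions on the stabilizers and the diagonal hold if $\Z$ is representable over a stack with quasi-affine diagonal.

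\item[(G3)] Let $Y=\varprojlim Y_\lambda$ be a limit, with affine transition maps, of quasi-compact algebraic spaces with finitely many residue characteristics. If a finitely presented morphism $\Z_\alpha\to Y_\alpha$ becomes a good moduli space with affine diagonal over $Y$, then it does so over $Y_\lambda$ for $\lambda\gg\alpha$ \cite[Corollary~7.5]{AHR}. (This is Corollary~15.5 in early versions of that paper.)

\item[(G4)] Let $(\Z_n)$ be a compatible system with $\Z_0$ linearly fundamental, and let $B=\varprojlim\Gamma(\Z_n,\O)$. Then $(\Z_n)$ is induced by a noetherian stack $\Z$ with affine diagonal and good moduli space $\spec(B)$. Any such $\Z$ is linearly fundamental and of finite type over $B$, and
\[\Hom(\Z,\X)\simeq\varprojlim\nolimits_n\Hom(\Z_n,\X)\]
for every noetherian stack $\X$ with quasi-affine diagonal. See \cite[Corollary~1.7, Theorem~1.10]{AHR}, \cite[Theorem~A.1]{AHR20} and \cite[Theorem~8.4]{HR19}. In particular $\Z$ is unique, and we call it the \emph{completion} of $(\Z_n)$.

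\item[(G5)] Let $\X$ have affine stabilizers, let $\sG_x$ be the residual gerbe of a point $x$, and let $\sU_0\to\sG_x$ be syntomic with $\sU_0$ linearly fundamental. Then there is a syntomic morphism $\sU\to\X$, with $\sU$ fundamental, whose restriction to $\sG_x$ is $\sU_0\to\sG_x$ \cite[Theorem~1.4]{AHHLR24}.

\item[(G6)] Let $\sU$ be fundamental, and let $\sU_0\subseteq\sU$ be a linearly fundamental closed substack that is defined over a field. Let $\X$ have separated diagonal. If a morphism $\sU\to\X$ is representable on $\sU_0$, then it is representable on some fundamental \'etale neighborhood $\sU'\to\sU$ of $\sU_0$ \cite[Theorem~1.5]{AHHLR24}. Here $\sU'\times_\sU\sU_0=\sU_0$.

\item[(G7)] Let $\sU$ be fundamental and of finite type over $A$, and let $R=\Gamma(\sU,\O)$. Then $R$ is finitely generated over $A$, and the global sections of a coherent sheaf form a finite $R$-module. Given two disjoint closed substacks, some element of $R$ vanishes on the first and is invertible on the second. Each geometric fiber of $\sU\to\spec(R)$ has a unique closed point \cite[Theorems~5.3.1 and~6.3.3]{Alp14}.
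\end{enumerate}

One consequence of (G1) will be used repeatedly. Suppose that $Y$ is proper over $A$, or is the spectrum of an $\m$-adically complete ring. Then every point of $\Z$ specializes to a point of $\Z_0$, so the only open substack containing $\Z_0$ is $\Z$.

\begin{lemma}\label{lem:thick}
Let $\Z'$ be an algebraic stack over a ring $R$, and let $I\subseteq R$ be a nilpotent ideal. If $\Z=\Z'\otimes_RR/I$ has a good moduli space that is proper over $R/I$, then $\Z'$ has a good moduli space that is proper over $R$.
\end{lemma}
\begin{proof}
We may assume that $I^2=0$. Let $\pi\colon\Z\to Y$ be the good moduli space and put $\cJ=I\O_{\Z'}$. For an affine \'etale $V\to Y$, let $\Z'_V\to\Z'$ be the unique \'etale lift of $\Z_V=\Z\times_YV\to\Z$. Quasi-coherent sheaves on $\Z_V$ have vanishing $H^1$, since an extension of $\O$ by such a sheaf is quasi-coherent and therefore splits. Filtering by $\cJ$ gives the same vanishing on $\Z'_V$.

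Hence $\Z'_V$ is cohomologically affine, and $V\mapsto\Gamma(\Z'_V,\O)$ is a square-zero extension of $\O_Y$ by the quasi-coherent sheaf $\pi_\ast\cJ$. It is the structure sheaf of a thickening $Y'$ of $Y$. The morphisms $\Z'_V\to\spec\Gamma(\Z'_V,\O)$ glue to a good moduli space $\Z'\to Y'$. By (G1) we have $Y'\otimes_RR/I=Y$, so $Y'$ is proper over $R$.
\end{proof}

The next lemma allows us to treat quasi-affine diagonals rather than only affine ones. The surface $P$ in its proof is the one used to define S-completeness in \cite{AHLH23}.

\begin{lemma}\label{lem:sep}
Let $\Z$ and $\X$ be locally of finite type over a noetherian ring. Suppose that $\Z$ is fundamental and that $\X$ has quasi-affine diagonal. Then every representable morphism $g\colon\Z\to\X$ over this ring is separated.
\end{lemma}
\begin{proof}
Write $\Z=[U/\GL_n]$ with $U$ affine. We check the valuative criterion. Let $R$ be a discrete valuation ring with uniformizer $\varpi$ and fraction field $K$. Let $z_1,z_2\in U(R)$ and $\alpha\in\GL_n(K)$ satisfy $\alpha z_1=z_2$, and suppose that $g(\alpha)$ extends to an isomorphism $\beta\colon g(z_1)\to g(z_2)$ over $R$. We must show that $\alpha\in\GL_n(R)$. After translating $z_1$ and $z_2$ by elements of $\GL_n(R)$, we have $\alpha=\mu(\varpi)$ for a diagonal cocharacter $\mu$.

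Let $P=\spec R[s,t]/(st-\varpi)$, with origin $o$. The morphisms $\mu(s)z_1$ on $\{s\ne0\}$ and $\mu(t)^{-1}z_2$ on $\{t\neq0\}$ agree on the overlap. Since $P$ is a regular surface and $U$ is affine, they extend to $h\colon P\to U$, and $h(\lambda s,\lambda^{-1}t)=\mu(\lambda)h(s,t)$. Let $x=g(h)\in\X(P)$. On $P\setminus\{o\}$ there is an isomorphism $\theta$ from the constant family $g(z_1)$ to $x$. It is given by $g(\mu(s))$ on $\{s\ne0\}$ and by $g(\mu(t)^{-1})\circ\beta$ on $\{t\ne0\}$.

Use coordinates $s,t,s',t'$ on $P\times_RP$. Let $Q\to P\times_RP$ be the small resolution with coordinate $\lambda=s'/s=t/t'$. It is covered by the regular schemes
\[\spec R[\lambda,s,t']/(\lambda st'-\varpi)\quad\text{and}\quad\spec R[\lambda^{-1},s',t]/(\lambda^{-1}s't-\varpi),\]
and its fiber over $(o,o)$ is a projective line $L$ with coordinate $\lambda$. The scheme $I=\Isom(\mathrm{pr}_1^\ast x,\mathrm{pr}_2^\ast x)$ over $P\times_RP$ is quasi-affine. We have two morphisms from open subsets of $Q$ to $I$:
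\[g(\mu(\lambda))\ \text{ where }\lambda\ne0,\infty,\qquad \mathrm{pr}_2^\ast\theta\circ\mathrm{pr}_1^\ast\theta^{-1}\ \text{ where }(s,t)\ne o\neq(s',t').\]
They agree where $\varpi\neq0$, and hence on the whole overlap. So they glue to $\sigma\colon Q^\circ\to I$. In the first chart the complement of $Q^\circ$ is $\{\lambda=s=0\}\cup\{\lambda=t'=0\}$, and the second chart is symmetric. Thus the complement has codimension two.

It follows that the pullback of any function on $I$ extends to $Q$, and is constant on $L$. As $I$ is quasi-affine, $\sigma$ is constant on $L\setminus\{0,\infty\}$. This says that the homomorphism
\[\Gm\xrightarrow{\ \mu\ }\Aut_\Z(h(o))\to\Aut_\X(x(o))\]
is trivial. Since $g$ is representable, $\mu$ is trivial, and $\alpha=1$.
\end{proof}

\begin{lemma}\label{lem:qaff}
Let $\X$ be of finite type over $A$ with quasi-affine diagonal. Let $\Z\to\spec(B)$ be a completion as in {\rm(G4)}, and let $g\colon\Z\to\X$ be an $A$-morphism that is quasi-finite and representable on $\Z_0$. Then $\Z\to\X_B$ is quasi-affine.
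\end{lemma}
\begin{proof}
By (G6), $g$ is representable on a fundamental \'etale neighborhood $\Z'\to\Z$ of $\Z_0$. This neighborhood is an isomorphism over each $\Z_n$, so it has a section by (G4). Hence $g$ is representable. The morphism $\Z\to\X_B$ is of finite type, and its quasi-finite locus is open and contains $\Z_0$. Thus it is quasi-finite. It is separated by Lemma~\ref{lem:sep}, and so quasi-affine by Zariski's main theorem.
\end{proof}

\section{Artin's criteria}\label{sec:artin}
As in \cite{HR14,SS16}, we use Hall's form of Artin's criteria. A functor from $R$-modules to abelian groups is \emph{coherent} if it is the cokernel of a map $\Hom_R(M,-)\to\Hom_R(N,-)$.

\begin{theorem}[{\cite[Theorem~A]{Hal17}}]\label{thm:artin}
A category $\sC$ fibered in groupoids over an excellent scheme $S$ is an algebraic stack, locally of finite presentation, provided that the following hold.
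\begin{enumerate}
\item $\sC$ is a stack in the \'etale topology.
\item $\sC$ is limit preserving.
\item For maps of $S$-algebras $R_1\to R_0\leftarrow R_2$, the second of which is surjective with nilpotent kernel, $\sC(R_1\times_{R_0}R_2)\simeq\sC(R_1)\times_{\sC(R_0)}\sC(R_2)$.
\item $\sC(A)\simeq\varprojlim\sC(A_n)$ for every complete noetherian local $S$-algebra $A$.
\item At each object over an affine scheme of finite type over $S$, the functors of infinitesimal automorphisms and deformations are coherent.
\item At each such object there is a coherent multi-step obstruction theory.
\end{enumerate}
\end{theorem}

Conditions (3), (5) and (6) will follow from the next two results. Let $\Mor_\X$ be the fibered category of representable morphisms $\Z\to\X_T$ such that $f\colon\Z\to T$ is flat and locally of finite presentation.

\begin{proposition}[{\cite[\S9]{Hal17}, see also \cite[\S3]{SS16}}]\label{prop:mor}
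Let $\sC\subseteq\Mor_\X$ be a full fibered subcategory. Suppose that an object over a ring $R$ lies in $\sC$ whenever its reduction modulo a nilpotent ideal does. Then $\sC$ satisfies condition~{\rm(3)}. Its automorphisms, its deformations and a two-step obstruction theory are given by functors of the form $M\mapsto\Hom(\cF,f^\ast M)$ with $\cF\in\Dqc(\Z)$.
\end{proposition}

\begin{proposition}[{\cite[Corollary~4.16]{HR17}}]\label{prop:coherent}
Let $f\colon\Z\to\spec(R)$ be flat and of finite type, with $R$ noetherian. Suppose that $\Dqc(\Z)$ is compactly generated, and that coherent sheaves on $\Z$ have finitely generated cohomology modules. Then $M\mapsto\Hom(\cF,f^\ast M)$ is coherent for every $\cF\in\Dqc(\Z)$.
\end{proposition}

The following three sections are devoted to condition (4).

\section{Algebraization of formal spaces}\label{sec:formal}
A \emph{proper formal space} is a compatible system $\fY=(Y_n)$ of proper algebraic spaces. It is \emph{algebraizable} if it is the completion $\widehat Y=(Y\otimes_AA_n)$ of a proper algebraic space $Y$ over $A$.

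An affine \'etale $V\to Y_0$ lifts uniquely to \'etale morphisms $V_n\to Y_n$, and we put $B_V=\varprojlim\Gamma(V_n,\O)$. These rings are noetherian, and the restriction maps $B_V\to B_{V'}$ are flat. A coherent sheaf on $\fY$ is the same as a system of finite $B_V$-modules compatible with base change, and it suffices to specify it for all sufficiently small $V$. Kernels, Fitting ideals and blow-ups are therefore defined by their values on the rings $B_V$. Coherent ideals satisfy the ascending chain condition. We write $V(\cJ)$ for the closed formal subspace defined by an ideal $\cJ$, which need not contain a power of $\m$.

For proper $Y$, Grothendieck's existence theorem gives an exact tensor equivalence $\Coh(Y)\simeq\Coh(\widehat Y)$, and $Y\mapsto\widehat Y$ is fully faithful \cite[V.6]{Knu71}. A proper formal space is algebraizable if it carries a line bundle that is ample on $Y_0$ \cite[5.4.5]{EGA3}.

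We first deal with nilpotents; compare \cite{McQ}.

\begin{lemma}\label{lem:squarezero}
Let $\cJ\subseteq\O_\fY$ be a coherent ideal with $\cJ^2=0$. If $V(\cJ)$ is algebraizable, then so is $\fY$.
\end{lemma}
\begin{proof}
Write $V(\cJ)=\widehat W$ and $\cJ=\widehat\cM$ with $\cM\in\Coh(W)$, and put $\cM_n=\cM/\m^{n+1}\cM$. By the Artin--Rees lemma, $\m^{l+1}\O_\fY\cap\cJ\subseteq\m^{n+1}\cJ$ for $l\gg n$. Then
\[\O_W\times_{\O_{W_l}}\O_\fY/(\m^{l+1}\O_\fY+\m^{n+1}\cJ)\]
is a square-zero extension $\xi_n$ of the $A$-algebra $\O_W$ by $\cM_n$. It does not depend on $l$, it is the pushout of $\xi_{n+1}$ along $\cM_{n+1}\to\cM_n$, and its reduction modulo $\m^{n+1}$ is $\O_{Y_n}$.

Extensions are classified by $\Ext^1(L_{W/A},-)$, and their automorphisms by $\Ext^0(L_{W/A},-)$ \cite[III.1]{Ill71}. The cotangent complex $L_{W/A}$ is pseudo-coherent and $W$ is proper, so the theorem on formal functions gives
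\[\Ext^1(L_{W/A},\cM)=\varprojlim\nolimits_n\Ext^1(L_{W/A},\cM_n).\]
Hence there is a thickening $Y$ of $W$ by $\cM$ whose pushout to $\cM_n$ is isomorphic to $\xi_n$ for every $n$. The sets of such isomorphisms are torsors under the modules $\Ext^0(L_{W/A},\cM_n)$, which have finite length. By the Mittag-Leffler condition the isomorphisms can be chosen compatibly. Thus $\widehat Y\cong\fY$.
\end{proof}

We next recall Artin's contraction theorem \cite[Theorem~3.1]{Art70}, in the generality of \cite[Tag~0GH7]{Stacks}. Let $W$ be a separated algebraic space of finite type over $A$, and let $W_{/E}$ be its completion along a closed subset $E$. Let $W_{/E}\to\fC$ be a formal modification, where $\fC$ is a separated noetherian formal algebraic space whose reduction is of finite type over $A$. Then there is a proper morphism $W\to Y$ of algebraic spaces of finite type over $A$, and a closed subset $C\subseteq Y$ with preimage $E$, such that $W\setminus E\cong Y\setminus C$ and $W_{/E}\to Y_{/C}$ is identified with $W_{/E}\to\fC$.

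Such a contraction is unique up to unique isomorphism. We need this only over the rings $A_n$, which are of finite type over a field or a complete discrete valuation ring, as \cite{Art70} requires. Being a formal modification is \'etale local on $\fC$. The completion of the blow-up of a noetherian adic ring in an ideal of definition is an example.

\begin{lemma}\label{lem:contract}
Let $\cJ\subseteq\O_\fY$ be a coherent ideal. If $\Bl_\cJ\fY$ and all the subspaces $V(\cJ^{l+1})$, $l\ge0$, are algebraizable, then so is $\fY$.
\end{lemma}
\begin{proof}
Let $C^{(l)}$ be the algebraization of $V(\cJ^{l+1})$. We get closed immersions $C^{(0)}\subseteq C^{(1)}\subseteq\cdots$. For $j\leq l$, the ideal of $C^{(j)}$ in $C^{(l)}$ is the $(j+1)$st power of the ideal of $C^{(0)}$, because this holds after completion. So $\fC=\varinjlim C^{(l)}$ is a separated noetherian formal algebraic space. It has an ideal of definition $\cI$ such that $\cI^i/\cI^j$ algebraizes $\cJ^i/\cJ^j$.

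Let $W$ algebraize $\Bl_\cJ\fY$, let $E\subseteq W$ algebraize the exceptional divisor, and let $E^{(l)}$ be the $l$th infinitesimal neighborhood of $E$. The proper algebraic spaces
\[E^{(l)}\qquad\text{and}\qquad\Proj_{C^{(l)}}\bigoplus\nolimits_{i\ge0}\cI^i/\cI^{i+l+1}\]
have the same $\m$-adic completion. They are therefore isomorphic, compatibly in $l$. This identifies $W_{/E}$ with the formal blow-up of $\fC$ in $\cI$, so $W_{/E}\to\fC$ is a formal modification. Let $W\to Y$ be its contraction. The morphism $W\amalg C^{(0)}\to Y$ is proper and surjective, so $Y$ is proper over $A$.

It remains to compare $\widehat Y$ with $\fY=(Y_n)$. The morphisms $W_n\to Y\otimes_AA_n$ and $W_n\to Y_n$ are both contractions of the formal modification $(W_n)_{/E}\to\fC\otimes_AA_n$. By uniqueness there are compatible isomorphisms $Y\otimes_AA_n\cong Y_n$.
\end{proof}

Let $\Gamma$ be a closed formal subspace of $\fY\times\PP^N$. For each $V$ it determines a closed subscheme $\Gamma_V\subseteq\PP^N_{B_V}$. We say that $\Gamma$ \emph{covers} $\fY$ if $\Gamma_V\to\spec(B_V)$ is surjective for all $V$ in some \'etale covering of $Y_0$.

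\begin{proposition}\label{prop:moishezon}
Let $\fY$ be a proper formal space. Suppose that there is a closed formal subspace $\Gamma\subseteq\fY\times\PP^N$ that covers $\fY$, and for which $\Gamma_0\to\PP^N_k$ is quasi-finite. Then $\fY$ is algebraizable.
\end{proposition}
\begin{proof}
The hypothesis passes to closed formal subspaces. By noetherian induction we may assume that $\fY$ is non-empty and that $V(\cJ)$ is algebraizable for every coherent ideal $\cJ\neq0$. By Lemma~\ref{lem:squarezero} we may then assume that no non-zero coherent ideal is nilpotent. By Lemma~\ref{lem:contract} it suffices to find one ideal $\cJ\ne0$ such that $\Bl_\cJ\fY$ is algebraizable.

Let $P_d$ be the $A$-module of forms of degree $d$ on $\PP^N$, and let $\cI_d\subseteq\O_\fY\otimes_AP_d$ be the coherent subsheaf of forms that vanish on $\Gamma$. Choose $d\geq1$ such that $\cI_d$ cuts out $\Gamma$, and put
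\[e=(N+1)d,\qquad\cG=(\O_\fY\otimes_AP_e)/\cI_e.\]
The pullback of $\cG$ to $\Gamma_V$ surjects onto $\O(e)$. Since $\Gamma$ covers $\fY$, the support of $\cG$ is all of $\spec(B_V)$ for $V$ in a covering. Hence $\Fitt_0(\cG)$ is nilpotent, and so it is zero. Let $r\ge1$ be minimal such that $\cJ=\Fitt_r(\cG)$ is non-zero.

On the blow-up of $\cJ$, the pullback of $\cG$ modulo its $\cJ$-power torsion is locally free of rank $r$. This is the standard flattening by a Fitting ideal. Indeed, locally a single minor of a presentation matrix generates $\cJ$, so Cramer's rule shows that the quotient has $r$ generators. They satisfy no relation, since $\Fitt_{r-1}(\cG)=0$. We obtain a morphism $\Bl_\cJ\fY\to\Gr_\fY(\cG,r)$ to the Grassmannian of rank $r$ quotients.

We claim that the natural morphism
\[\Gr_\fY(\cG,r)_0\to\Gr(P_e\otimes_Ak,r)\]
is quasi-finite. For $y\in Y_0(\bar k)$, let $\cI_j(y)$ be the image of $\cI_j$ in $P_j\otimes_A\bar k$. The fiber over a quotient $q\colon P_e\otimes_A\bar k\to\bar k^r$ is the set $\Sigma$ of points $y$ with $q(\cI_e(y))=0$. Suppose that $\Sigma$ is infinite. Since $\Gamma_0\to\PP^N_k$ is quasi-finite, the fibers $\Gamma_y\subseteq\PP^N_{\bar k}$ with $y\in\Sigma$ have empty intersection. So the space $\sum_{y\in\Sigma}\cI_d(y)$ has no common zero, and it contains a regular sequence of length $N+1$. Such a sequence generates all forms of degree greater than $(N+1)(d-1)$. Hence $\sum_{y\in\Sigma}\cI_e(y)=P_e\otimes_A\bar k$ and $q=0$, contradicting $r\geq1$.

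The morphism in the claim is proper, so it is finite, and the Pl\"ucker line bundle is ample on $\Gr_\fY(\cG,r)_0$. The line bundle $\O(1)$ of the blow-up is relatively ample over $\Gr_\fY(\cG,r)$. Twisting it by a large power of the Pl\"ucker bundle gives a line bundle on $\Bl_\cJ\fY$ that is ample on the closed fiber. Thus $\Bl_\cJ\fY$ is algebraizable.
\end{proof}

\section{A Chow lemma for good moduli spaces}\label{sec:chow}
In this section $\X$ is of finite type over $A$ with quasi-affine diagonal. We fix an object $g\colon\Z_0\to\X_0$ of $\QF(\X_0)$, with good moduli space $Y_0$. We will construct a projective cover of the whole stack $\X$ whose homogeneous coordinates separate the points of $Y_0$ up to finite ambiguity. The first step is to extend coordinates on $Y_0$ to a flat neighborhood in $\X$.

\begin{lemma}\label{lem:functions}
Let $z\in\Z_0$ be a closed point. There are a flat, quasi-finite and representable morphism $\sU\to\X$, functions $r_1,\dots,r_m\in\Gamma(\sU,\O)$, and an open substack $\sV\subseteq\Z_0\times_\X\sU$, such that
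\begin{enumerate}
\item the image of $\sV$ in $\Z_0$ contains $z$, and
\item each fiber of $(r_1,\dots,r_m)\colon\sV(\bar k)\to\bar k^m$ has finite image in $Y_0(\bar k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $x=g(z)$ is of finite type over $k$, so $\sG_x$ is closed in an open substack of $\X$. The gerbe $\sG_z$ has linearly reductive stabilizer, and so it is linearly fundamental \cite[\S2.2]{AHR}. The morphism $\sG_z\to\sG_x$ is quasi-finite and representable. It is also syntomic, as is any morphism of finite type between residual gerbes, because group schemes of finite type over a field and finite field extensions are local complete intersections.

Apply (G5) and (G6) over the open substack just chosen. We get a flat representable morphism $\sU\to\X$ of finite type, with $\sU$ fundamental, whose fiber over $\sG_x$ is $\sG_z$. This fiber is a closed point $u$ of $\sU$, at which $\sU\to\X$ is quasi-finite. By (G7) we may invert a function that does not vanish at $u$, and assume that $\sU\to\X$ is quasi-finite. Let $r_1,\dots,r_m$ generate the $A$-algebra $\Gamma(\sU,\O)$.

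The stack $\sW=\Z_0\times_\X\sU$ has a point $w$ lying over both $z$ and $u$. By (G2) and Lemma~\ref{lem:sep}, the morphism $\Z_0\to\X_0\times_kY_0$ is separated. Hence so is $g$, and $\sW\to\sU$ is quasi-finite, representable and separated. By Zariski's main theorem \cite[16.5]{LMB00}, $\sW$ is open in a stack $\overline\sW$ that is finite over $\sU$. The stack $\overline\sW$ is fundamental, and $w$ is closed in it because $u$ is closed. By (G7) there is a function $b\in R=\Gamma(\overline\sW,\O)$ that vanishes on $\overline\sW\setminus\sW$ but not at $w$. Put $\sV=\{b\ne0\}$.

The ring $R$ is finite over $\Gamma(\sU,\O)$. Hence each fiber in (2) is a finite union of geometric fibers $F$ of $\overline\sW\to\spec(R)$, all contained in $\sV$. Such an $F$ has a unique closed point, which lies in every non-empty closed substack. The preimages in $F$ of distinct $\bar k$-points of $Y_0$ are closed and disjoint. So $F(\bar k)$ maps to a single point of $Y_0(\bar k)$.
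\end{proof}

Flatness of $\sU\to\X$ lets us propagate equations from the generic points of $\X$ to all of its points.

\begin{lemma}\label{lem:charpoly}
Let $\sU\to\X$ be flat, quasi-finite and representable, and let $r\in\Gamma(\sU,\O)$. There is a closed substack $\X'\subseteq\X\times\PP^d$, surjective over $\X$, such that
\[a_0+a_1r+\dots+a_dr^d=0\]
at every point of $\sU\times_\X\X'$. Here $a_0,\dots,a_d$ are the coordinates of $\PP^d$.
\end{lemma}
\begin{proof}
We can always increase $d$ by setting the new coordinates equal to zero. By taking a union over the irreducible components, we may therefore assume that $\X$ is integral. Over a dense open substack $\X^\circ$, the morphism $\sU\to\X$ is finite and locally free, of some rank $d$. The coefficients of the characteristic polynomial of $r$ define a morphism $\X^\circ\to\PP^d$. Let $\X'$ be the closure of its graph. Then $\X'\to\X$ is proper and dominant, hence surjective.

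By the Cayley--Hamilton theorem, the equation holds on the preimage of the graph in $\sU\times_\X\X'$. This preimage is dense, since $\sU\times_\X\X'\to\X'$ is flat and of finite type, and hence open.
\end{proof}

\begin{proposition}\label{prop:chow}
There is a closed substack $\X'\subseteq\X\times\PP^N$, surjective over $\X$, such that each fiber of $(\Z_0\times_\X\X')(\bar k)\to\PP^N(\bar k)$ has finite image in $Y_0(\bar k)$.
\end{proposition}
\begin{proof}
The images in $\Z_0$ of the stacks $\sV$ of Lemma~\ref{lem:functions} are open, and together they contain all closed points. So finitely many of them cover $\Z_0$. Denote the corresponding data by $\sU_i$, $\sV_i$ and $r_{ij}$. Let $\X'_{ij}\subseteq\X\times\PP^{d_{ij}}$ be given by Lemma~\ref{lem:charpoly} for $r_{ij}$. Let $\X'$ be the fiber product of all the $\X'_{ij}$ over $\X$, embedded in $\X\times\PP^N$ by the Segre embedding. It is surjective over $\X$.

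A $\bar k$-point $a$ of $\prod\PP^{d_{ij}}$ is a tuple of non-zero polynomials $a_{ij}$, each up to a scalar. Suppose that $(z,a)$ is a $\bar k$-point of $\Z_0\times_\X\X'$. Lift $z$ to a point $v\in\sV_i(\bar k)$ for some $i$. Then $r_{ij}(v)$ is a root of $a_{ij}$ for every $j$. For fixed $a$ this leaves finitely many possibilities for $i$ and for the tuple $(r_{ij}(v))_j$. By Lemma~\ref{lem:functions}(2), it leaves finitely many possibilities for the image of $z$ in $Y_0(\bar k)$.
\end{proof}

\section{Formal GAGA for quasi-finite morphisms}\label{sec:gaga}
Before proving Theorem~\ref{thm:gaga}, we explain how to recover a stack over $\X$ from linear data. Let $\X$ be of finite type over $A$, let $R$ be any $A$-algebra, and let $\Z\to\X_R$ be quasi-affine. For $\cF,\cG\in\Coh(\X)$, with pullbacks $\cF_\Z$ and $\cG_\Z$, put
\[H_\Z(\cF,\cG)=\Hom_{\O_\Z}(\cF_\Z,\cG_\Z).\]
These $R$-modules commute with flat base change on $R$. They carry three structures: composition, tensor product, and the maps $\Hom(\cF,\cG)\to H_\Z(\cF,\cG)$. By an isomorphism $H_{\Z'}\to H_\Z$ we mean a family of $R$-linear bijections that respects all three.

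\begin{lemma}\label{lem:reconstruct}
Let $\Z$ and $\Z'$ be quasi-affine over $\X_R$.
\begin{enumerate}
\item An $\X_R$-morphism $\varphi\colon\Z\to\Z'$ is determined by the maps \[\varphi^\ast\colon H_{\Z'}(\cF,\O)\to H_\Z(\cF,\O),\qquad\cF\in\Coh(\X).\]
\item Suppose that $\Z$ and $\Z'$ are cohomologically affine, and let $\sigma\colon H_{\Z'}\to H_\Z$ be an isomorphism. Then there is an $\X_R$-isomorphism $\varphi\colon\Z\to\Z'$ such that $\varphi^\ast=\sigma$ on the modules $H_{\Z'}(\cF,\O)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cK$ be the direct image of $\O_\Z$ on $\X$. It is a quasi-coherent $\O_\X\otimes_AR$-algebra, and $\Z$ is a quasi-compact open substack of $\sN=\spec_\X(\cK)$. Define $\cK'$ and $\sN'$ in the same way. By adjunction,
\[H_\Z(\cF,\O)=\Hom_{\O_\X}(\cF,\cK).\]
Every quasi-coherent sheaf on $\X$ is the union of its coherent subsheaves \cite[15.4]{LMB00}. So a natural transformation $\Hom(-,\cK')\to\Hom(-,\cK)$ of functors on $\Coh(\X)$ comes from a unique homomorphism $\cK'\to\cK$. A morphism $\varphi$ is the restriction of the morphism $\sN\to\sN'$ that it induces, and (1) follows.

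In the situation of (2) we obtain an isomorphism $\cK'\to\cK$. It is an isomorphism of $\O_\X\otimes_AR$-algebras, since $\sigma$ is $R$-linear and respects identities and tensor products. It remains to show that the resulting isomorphism $\sN\to\sN'$ carries $\Z$ onto $\Z'$.

For $a\colon\cF\to\cK$, let $D(a)\subseteq\sN$ be the open substack on which the image of $a$ generates the unit ideal. The ideal of $\sN\setminus\Z$ is the union of its coherent $\O_\X$-submodules, and $\Z$ is quasi-compact. Hence $\Z=D(a)$ for some $a$. In general, $\Z\subseteq D(a)$ if and only if $a\colon\cF_\Z\to\O_\Z$ is surjective. Since $\Z$ is cohomologically affine, this holds if and only if $a\circ b=1$ for some $b\in H_\Z(\O,\cF)$. Thus $\Z$ is the smallest of the open substacks $D(a)$ for which $a$ has a right inverse. This description is preserved by $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaga}]
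Let $(g_n\colon\Z_n\to\X_n)$ be an object of the inverse limit. By (G1), the good moduli spaces form a proper formal space $\fY=(Y_n)$. We replace $\X$ by a quasi-compact open substack containing the image of $\Z_0$. This does no harm, as any algebraization of $(\Z_n)$ maps into that open substack.

\smallskip
\emph{Step 1: charts.} Call an affine \'etale $V\to Y_0$ a \emph{chart} if $\Z_0\times_{Y_0}V$ is linearly fundamental. An affine scheme that is \'etale over a chart is a chart, and by (G2) there is a chart that surjects onto $Y_0$. For a chart $V$, let $\Z_V\to\spec(B_V)$ be the completion of $(\Z_n\times_{Y_n}V_n)$. By (G4), the $g_n$ induce a morphism $\Z_V\to\X$. By Lemma~\ref{lem:qaff}, $\Z_V\to\X_{B_V}$ is quasi-affine. For a morphism of charts $V'\to V$, the uniqueness in (G4) gives a canonical identification
\begin{equation}\label{eq:charts}
\Z_{V'}=\Z_V\otimes_{B_V}B_{V'}\quad\text{over }\X_{B_{V'}}.
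\end{equation}

\smallskip
\emph{Step 2: the good moduli space.} Choose $\X'\subseteq\X\times\PP^N$ as in Proposition~\ref{prop:chow}. Let $\Gamma_V\subseteq\PP^N_{B_V}$ be the image of the closed substack $\Z_V\times_\X\X'\subseteq\Z_V\times\PP^N$. It is the good moduli space of this substack, so its formation commutes with base change. The $\Gamma_V$ therefore define a closed formal subspace $\Gamma\subseteq\fY\times\PP^N$.

Both $\Z_V\times_\X\X'\to\Z_V$ and $\Z_V\to\spec(B_V)$ are surjective, so $\Gamma$ covers $\fY$. Every $\bar k$-point of $\Gamma_0$ lifts to $\Z_0\times_\X\X'$, so $\Gamma_0\to\PP^N_k$ is quasi-finite by the choice of $\X'$. By Proposition~\ref{prop:moishezon}, $\fY=\widehat Y$ for a proper algebraic space $Y$ over $A$.

For each chart, the morphisms $V_n\to Y$ extend to $\spec(B_V)\to Y$ by (G4). This morphism is flat by the local criterion for flatness, and it is affine since $Y$ is separated. If $V\to Y_0$ is surjective then so is $\spec(B_V)\to Y$, because its image is stable under generization.

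\smallskip
\emph{Step 3: the stack.} Fix $\cF,\cG\in\Coh(\X)$. The $B_V$-modules $H_{\Z_V}(\cF,\cG)$ are finite by (G1). By \eqref{eq:charts} and flat base change they form a coherent sheaf on $\fY$. Grothendieck's existence theorem algebraizes it to a coherent sheaf $\cH(\cF,\cG)$ on $Y$, and it algebraizes the three structures as well.

Fix a surjective chart $V$, and put $Y'=\spec(B_V)$. Let $p_1$ and $p_2$ be the projections of the affine scheme $Y''=Y'\times_YY'$. They are flat, so
\[H_{p_1^\ast\Z_V}(\cF,\cG)=\Gamma\bigl(Y'',\cH(\cF,\cG)|_{Y''}\bigr)=H_{p_2^\ast\Z_V}(\cF,\cG),\]
compatibly with the three structures. Both stacks $p_i^\ast\Z_V$ are cohomologically affine, and quasi-affine over $\X\times_AY''$. Lemma~\ref{lem:reconstruct}(2) gives an isomorphism $\varphi\colon p_1^\ast\Z_V\to p_2^\ast\Z_V$ that induces the identity on the pullbacks of the sheaves $\cH(\cF,\O)$. The pullback of $\varphi$ along any projection from $Y'\times_YY'\times_YY'$ has the same property. By Lemma~\ref{lem:reconstruct}(1), $\varphi$ satisfies the cocycle condition.

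Fpqc descent is effective for quasi-affine morphisms \cite[Tag~0247]{Stacks}. We obtain a quasi-affine morphism $\Z\to\X\times_AY$ with $\Z\times_YY'=\Z_V$. By descent, $\Z\to Y$ is of finite type and is a good moduli space.

Next we identify the completion of $\Z$. The scheme $V^{(2)}=V\times_{Y_0}V$ is a chart, and $\spec(B_{V^{(2)}})\to Y''$ is an isomorphism modulo every power of $\m$. By \eqref{eq:charts}, $\varphi$ pulls back to an automorphism of $\Z_{V^{(2)}}$. The module $H_{\Z_{V^{(2)}}}(\cF,\O)$ is the pullback of $\cH(\cF,\O)$, so this automorphism acts trivially on it. By Lemma~\ref{lem:reconstruct}(1) the automorphism is the identity. Hence, modulo $\m^{n+1}$, $\varphi$ is the descent datum of $\Z_n$ for the covering $V_n\to Y_n$. This gives compatible isomorphisms $\Z\otimes_AA_n\cong\Z_n$ over $\X_n$.

Finally, $\Z\to\X$ is representable and of finite type. It is quasi-finite along $\Z_0$, and hence everywhere. This proves essential surjectivity.

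\smallskip
\emph{Step 4: full faithfulness.} Let $\Z^1,\Z^2\in\QF(\X)$, and let $\psi_n\colon\Z^1_n\to\Z^2_n$ be compatible isomorphisms over $\X_n$. They identify the completions of the two good moduli spaces, and hence the good moduli spaces themselves. Write $\pi^i\colon\Z^i\to Y$ for these. Any extension of $(\psi_n)$ is a morphism over $Y$. By (G4) we have $\Z^i\times_Y\spec(B_V)=\Z^i_V$ for every chart $V$, and the $\psi_n$ extend uniquely to isomorphisms $\psi_V\colon\Z^1_V\to\Z^2_V$ over $\X_{B_V}$.

Consider the coherent sheaves $\cH^i(\cF)=\pi^i_\ast\bigl((\cF_{\Z^i})^\vee\bigr)$ on $Y$. The maps $\psi_V^\ast$ define an isomorphism between their completions, which algebraizes to $\tau_\cF\colon\cH^2(\cF)\to\cH^1(\cF)$. Take $V$ surjective. Both $p_1^\ast\psi_V$ and $p_2^\ast\psi_V$ act on the modules $H(\cF,\O)$ by the pullback of $\tau_\cF$ to $Y''$. By Lemma~\ref{lem:reconstruct}(1) they are equal. Thus $\psi_V$ descends to an isomorphism $\Z^1\to\Z^2$ over $\X$ that extends $(\psi_n)$. It is unique because $\psi_V$ is.
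\end{proof}

\begin{remark}
Quasi-finiteness cannot be dropped from Theorem~\ref{thm:gaga}. Otherwise the case $\X=\spec(A)$ would say that all proper formal schemes are algebraizable, which fails for K3 surfaces.
\end{remark}

\section{The good Hilbert stack is algebraic}\label{sec:main}
It remains to verify the other conditions of Theorem~\ref{thm:artin}. In the next two lemmas, $S$ is an excellent affine scheme with finitely many residue characteristics, and $\X$ is of finite type over $S$ with quasi-affine diagonal.

\begin{lemma}\label{lem:limit}
Consider the fibered category of representable morphisms $g\colon\Z\to\X_T$ such that $\Z$ is of finite presentation over $T$ and has a good moduli space that is proper over $T$. It is limit preserving. So are $\HS_\X$ and the subcategory on which $g$ is \'etale.
\end{lemma}
\begin{proof}
Let $T=\varprojlim T_\lambda$ be a limit of affine $S$-schemes. Isomorphisms descend to some $T_\lambda$, uniquely after increasing $\lambda$, because the stacks involved are finitely presented. Given an object over $T$, its good moduli space $Y$ is finitely presented by (G2). By \cite[Propositions~B.2 and~B.3]{Ryd15}, the diagram $Y\leftarrow\Z\to\X_T$ descends to some $T_\lambda$, with $Y_\lambda$ proper and $g_\lambda$ representable. By the same results, flatness over the base descends, as does the property that $g$ is quasi-finite or \'etale. By (G3), $\Z_\lambda\to Y_\lambda$ is a good moduli space for large $\lambda$.
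\end{proof}

\begin{lemma}\label{lem:coh}
Let $R$ be an $S$-algebra of finite type, and let $f\colon\Z\to\spec(R)$ be the structure morphism of an object of $\HS_\X(R)$. Then $M\mapsto\Hom(\cF,f^\ast M)$ is coherent for every $\cF\in\Dqc(\Z)$.
\end{lemma}
\begin{proof}
By (G2), $\Dqc(\Z)$ is compactly generated and $\pi\colon\Z\to Y$ has affine diagonal. For coherent $\cG$ we thus have $H^i(\Z,\cG)=H^i(Y,\pi_\ast\cG)$, which is a finite $R$-module. Now apply Proposition~\ref{prop:coherent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Representable morphisms satisfy \'etale descent. So do their good moduli spaces, being unique and compatible with base change. Hence $\HS_\X$ is a stack in the \'etale topology, and we may assume that $S$ is affine.

If $\X'\subseteq\X$ is a quasi-compact open substack, then $\HS_{\X'}$ is open in $\HS_\X$, since the morphisms $\Z\to T$ are universally closed. These open substacks form a directed covering. So we may assume that $\X$ is of finite presentation. The scheme $S$ lies over a localization $\Lambda$ of $\mathbb Z$ with finitely many primes. By \cite[Appendix~B]{Ryd15}, $\X$ is the base change of a finitely presented stack with quasi-affine diagonal over a finitely generated $\Lambda$-algebra. The formation of $\HS_\X$ commutes with base change, so we may assume that $S$ is excellent. We now go through the conditions of Theorem~\ref{thm:artin}.
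\begin{enumerate}
\item This was shown above.
\item See Lemma~\ref{lem:limit}.
\item Quasi-compactness and quasi-finiteness are insensitive to nilpotent thickenings of the base. By Lemma~\ref{lem:thick}, so is the existence of a proper good moduli space. Hence Proposition~\ref{prop:mor} applies to $\HS_\X$.
\item Apply Theorem~\ref{thm:gaga} to $\X_A$. If each $\Z_n$ is flat over $A_n$, then the algebraization $\Z$ is flat over $A$ along $\Z_0$ by the local criterion, and hence everywhere.
\item Combine Proposition~\ref{prop:mor} with Lemma~\ref{lem:coh}.
\item The same two results apply.
\end{enumerate}
So $\HS_\X$ is algebraic and locally of finite presentation.

For the diagonal we use the usual argument with Weil restrictions. Let $\Z$ and $\Z'$ be objects over an $S$-algebra $R$ of finite type. By (G2) and Lemma~\ref{lem:sep}, $\Z'\to\X_R$ is separated, and hence quasi-affine. The $\X_R$-morphisms $\Z\to\Z'$ are the sections of $\sW=\Z\times_{\X_R}\Z'\to\Z$. The stack $\sW$ is open in a stack $\overline\sW$ that is affine and of finite type over $\Z$. In turn, $\overline\sW$ is the zero locus of a morphism $\spec\Sym\cF_1\to\spec\Sym\cF_2$ with $\cF_i\in\Coh(\Z)$.

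The functor $M\mapsto\Hom(\cF_i,f^\ast M)$ is left exact because $f$ is flat, and it preserves products because it is coherent. By Watts' theorem it equals $\Hom_R(Q_i,-)$ for some module $Q_i$. So the sections of $\spec\Sym\cF_i$ are parametrized by $\spec\Sym_RQ_i$. It follows that the sections of $\overline\sW$ are parametrized by an affine $R$-scheme, which is of finite type because its functor is limit preserving. The sections that land in $\sW$ form an open subscheme, since $f$ is universally closed. Thus the functor $\underline{\Hom}_{\X_R}(\Z,\Z')$ is a quasi-affine scheme. Finally, $\underline{\Isom}(\Z,\Z')$ is closed in $\underline{\Hom}_{\X_R}(\Z,\Z')\times_R\underline{\Hom}_{\X_R}(\Z',\Z)$, so it is quasi-affine too.
\end{proof}

\begin{example}\label{ex:Z}
Let $\X=B\mathrm{SL}_2$ over $\spec(\mathbb Z)$. The identity of $\X_{\mathbb Q}$ is an object of $\HS_\X(\mathbb Q)$. It does not extend over any $\mathbb Z[1/N]$, because $\mathrm{SL}_2$ is not linearly reductive in positive characteristic. Hence $\HS_\X$ is not locally of finite presentation, and Theorem~\ref{thm:main} fails over $\mathbb Z$.
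\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:nbhd}]
We may assume that $S$ is affine and $\X$ is quasi-compact. Let $A=\widehat\O_{S,s}$, and let $\Z_n\subseteq\X_{A_n}$ be the open substack with the same points as $\sU$. By Lemma~\ref{lem:thick} it has a proper good moduli space. Theorem~\ref{thm:gaga} algebraizes $(\Z_n)$ to a morphism $\widetilde\Z\to\X_A$. By the local criterion for flatness this morphism is \'etale along $\sU$, and so it is \'etale.

By Lemma~\ref{lem:limit}, the isomorphism classes of \'etale representable morphisms $\Z\to\X_T$, with $\Z$ finitely presented over $T$ and admitting a proper good moduli space, form a limit preserving functor of $T$. Artin approximation \cite{Art69b,Pop86} gives such a morphism over an \'etale neighborhood $(S',s')$ with $\kappa(s')=\kappa(s)$, whose fiber over $s'$ is $\sU\to\X_s$. It is separated by (G2) and Lemma~\ref{lem:sep}.
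\end{proof}

\begin{example}
One cannot ask for $\Z\to\X_{S'}$ to be an open immersion, even when $\X$ is smooth with proper connected fibers. Let $E$ be an elliptic curve over a discrete valuation ring of residue characteristic zero, with a section $\tau$ of order two. Let $\X$ be the quotient of $E$ by the \'etale equivalence relation that identifies $x$ with $x+\tau$ on the generic fiber only. Both fibers of the algebraic space $\X$ are elliptic curves. However, the only open neighborhood of the closed fiber is $\X$, which is not separated. The neighborhood of Theorem~\ref{thm:nbhd} is $E\to\X$.
\end{example}

\section{Invariant Hilbert stacks}\label{sec:inv}
We end by relating $\HS_\X$ to the earlier Hilbert functors. Recall that $\GoodHilb_\X\subseteq\HS_\X$ is the locus where $g$ is a closed immersion.

\begin{proposition}\label{prop:hilb}
In the situation of Theorem~\ref{thm:main}, suppose that $S$ is noetherian, that $\X$ is of finite type, and that $\X$ has a good moduli space $X$ that is separated over $S$. Then $\GoodHilb_\X$ is an open substack of $\HS_\X$.
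\end{proposition}
\begin{proof}
Let $g\colon\Z\to\X_T$ be an object over a noetherian local scheme $(T,t)$, and suppose that $g_t$ is a closed immersion. By a limit argument it suffices to show that $g$ is a closed immersion. The induced morphism $Y\to X_T$ is proper, and is a closed immersion over $t$. So it is finite, and $\Z\to X_T$ is cohomologically affine. Since $\X\to X$ has affine diagonal, $g$ is cohomologically affine. Being representable, it is affine.

Let $\cQ$ be the cokernel of $\O\to g_\ast\O_\Z$. Every point in the image of $Y$ specializes to a point $x\in X_t$. It is therefore enough to show that $\cQ$ vanishes after base change to the strict henselization of $X_T$ at such a point. There $\X_T$ has the resolution property by (G2). For a vector bundle $\cE$, the module $\Gamma(\cE\otimes\cQ)$ is a quotient of the finite module $\Gamma(g^\ast\cE)$, and it vanishes modulo the maximal ideal of $T$. By Nakayama's lemma it is zero. Hence $\cQ=0$.
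\end{proof}

Thus Theorem~\ref{thm:main} contains the main theorem of \cite{SS16}. For group actions it gives a Hilbert moduli space without any assumption that the ambient space has a quotient.

\begin{corollary}
Let $G$ be an affine group scheme of finite type over a field, acting on an algebraic space $U$ that is locally of finite type. Consider the $G$-equivariant quasi-finite morphisms $V\to U_T$ such that $V$ is flat and finitely presented over $T$, and $[V/G]$ has a good moduli space that is proper over $T$.
\begin{enumerate}
\item They form an algebraic stack, locally of finite type and with quasi-affine diagonal.
\item Suppose that $G$ is linearly reductive, and let $h\colon\operatorname{Irr}(G)\to\mathbb N$ be a function. The objects for which $p\colon V\to T$ is affine, and each $(M^\vee\otimes p_\ast\O_V)^G$ is locally free of rank $h(M)$, form an open substack.
\end{enumerate}
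\end{corollary}
\begin{proof}
The diagonal of $U$ is quasi-affine and $G$ is affine, so $G\times U\to U\times U$ is quasi-affine. Hence $[U/G]$ has quasi-affine diagonal. The stack in (1) is $\HS_{[U/G]}$, to which Theorem~\ref{thm:main} applies.

For (2), note that finiteness of the proper morphism $Y\to T$ is an open condition on $T$. As $G$ is linearly reductive, it is equivalent to $p$ being affine. Over a noetherian base the sheaves $(M^\vee\otimes p_\ast\O_V)^G$ are then coherent and flat, so their ranks are constant on connected components. The connected components of a locally noetherian stack are open.
\end{proof}

When $U$ is affine, the closed immersions in (2) form the invariant Hilbert scheme of \cite{AB05}, and for diagonalizable $G$ they form the multigraded Hilbert scheme of \cite{HS04}. Those schemes are quasi-projective. We make no boundedness claim for general $U$.

\end{document}
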